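\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pp}{\Pi_{n}}
\newcommand{\prism}{\Delta_{n}\times\Delta_{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\conv}{conv}

\title[Prisms, orientations and preprojective algebras]
{Prisms, orientations of a path,\\ and preprojective algebras of type~$A$}
\author{Claude}
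\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iyama and Williams which matches the
internal $n$-simplices, triangulations and bistellar flips of $\prism$ with the
indecomposable two-term presilting complexes, two-term silting complexes and
mutations for the preprojective algebra of~$A_n$. An internal $n$-simplex
determines an orientation of a path, and the orientation determines a complex.
Whether two such complexes have an extension is decided by a linear system with
one equation for each edge of the path. No previous classification of modules
or of triangulations is used.
\end{abstract}

\maketitle

\section{Introduction}

Triangulations of polytopes often index the objects of a mutation theory.
Convex polygons do this for cluster algebras of type~$A$ \cite{fz}, and
even-dimensional cyclic polytopes do it in higher Auslander--Reiten theory
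\cite{ot}. Iyama and Williams \cite{iw} discovered that the prism $\prism$
plays the same part for the preprojective algebra $\pp$ of type~$A_n$. The
purpose of this paper is to give a direct proof of their result
\cite[Theorem~1.1]{iw}, over an arbitrary field.

\begin{theorem}[{Proposition~\ref{prop:indec}, Corollary~\ref{cor:triang},
Corollary~\ref{cor:flip}}]\label{thm:main}
The internal $n$-simplices of $\prism$ correspond bijectively to the
indecomposable two-term presilting complexes over $\pp$. Taking the direct sum
over the internal $n$-simplices of a triangulation gives a bijection from the
triangulations of $\prism$ to the basic two-term silting complexes over $\pp$.
Two triangulations are related by a bistellar flip if and only if their
complexes are related by a mutation.
\end{theorem}

The proof in \cite{iw} begins from the classification of $\tau$-rigid
$\pp$-modules \cite{mizuno,irrt}. It then passes to a string algebra by the
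reduction theorem of \cite{ejr}, where it determines Auslander--Reiten
translates, submodules and factor modules case by case. It concludes using the
classification of triangulations of the prism \cite{gkz}.

We need none of these steps. A subset $X\subseteq\{0,\dots,n\}$ orients a path
with $n+1$ edges, and we attach a complex $C_X$ to this orientation by a single
formula. The vanishing of $\Hom(C_X,C_Y[1])$ amounts to the solvability of a
linear system. Either the system can be solved one edge at a time, or it has a
quotient with more equations than unknowns. It follows that $C_X\oplus C_Y$ is
presilting exactly when $X$ and $Y$ are nested. Sums over nested subsets
already realise every $g$-vector, so there are no other two-term presilting
complexes. In the prism, $X$ gives the graph of a linear function on
$\Delta_n$, and a subdivision is a stack of such graphs, which again means a
nested family of subsets. The only theorems we quote for this are \ref{F1} and
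\ref{F2} below. They hold for every finite-dimensional algebra, and both are
also part of the background of \cite{iw}.

Several ingredients have precedents. Mizuno \cite{mizuno} showed that the
$g$-vector cones of $\pp$ are the Weyl chambers (see also
\cite[Section~7]{ahikm}), and another proof of his classification in type~$A$
is given in \cite{iz}. Our Lemma~\ref{lem:level} is the usual description of
these chambers by chains of subsets. Explicit two-term complexes over $\pp$
appear in \cite[Section~4]{kase} and \cite[Remark~3.6]{iw}, in both cases
alongside Mizuno's classification. Modules over $\pp$ indexed by subsets are
studied in \cite{ks}. The pattern in Lemma~\ref{lem:onto}, where a subset
prescribes which arrows act as $1$ and which as a central element, is that of
the rank one modules of \cite{jks}, and the test modules in
Proposition~\ref{prop:ext} are the string modules of \cite{irrt}. The
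combinatorics of the prism is classical
\cite[Chapter~7, Section~3C]{gkz}, \cite[Section~6.2.1]{lrs}, although we prove
what we use. Our contribution is the non-minimal presentation $C_X$, modelled
on the standard resolution of a quiver representation, and the short argument
which it makes possible.

Section~\ref{sect:back} fixes notation, first for algebras and then for
polytopes. In Section~\ref{sect:res} we compute extensions between the
complexes $C_X$ and deduce the bijections for simplices and for triangulations.
A final subsection, which is not needed for Theorem~\ref{thm:main}, recovers the
compatibility with the symmetric group.

\section{Background}\label{sect:back}

Throughout, $K$ is a field, $n\geq1$, and $E=\{0,1,\dots,n\}$. The indicator
function of $X\subseteq E$ is $\chi_X$. We call $X$ \emph{non-trivial} if
$X\neq\emptyset,E$. Two subsets are \emph{nested} if one contains the other. A
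\emph{chain} is a possibly empty set of pairwise nested non-trivial subsets
of~$E$. The maximal chains are those with $n$ members.

\subsection{Representation theory}

\subsubsection{Two-term silting}
Let $\Lambda$ be a finite-dimensional $K$-algebra whose indecomposable
projective right modules are $P_1,\dots,P_n$. We consider complexes up to
isomorphism in the Krull--Schmidt category
$\mathsf{K}^{\mathsf{b}}(\mathsf{proj}\,\Lambda)$. A two-term complex
$T=(d_T\colon T^{-1}\to T^0)$ is \emph{presilting} if $\Hom(T,T[1])=0$, and
\emph{silting} if it also generates this category as a thick subcategory. It is
\emph{basic} if no indecomposable summand is repeated. Two basic two-term
silting complexes are related by a \emph{mutation} if they differ in exactly
one indecomposable summand.

For two-term complexes $T$ and $U$ we have
\begin{equation}\label{eq:coker}
\Hom(T,U[1])\cong\Coker\Hom_\Lambda(d_T,H^0U).
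\end{equation}
Indeed, as $T^{-1}$ and $T^0$ are projective, each side is the quotient of
$\Hom_\Lambda(T^{-1},U^0)$ by the maps of the form $fd_T+d_Uf'$.

\subsubsection{$g$-vectors}
The \emph{$g$-vector} $g(T)\in\mathbb{Z}^n$ is the class $[T^0]-[T^{-1}]$,
written in the basis $[P_1],\dots,[P_n]$. We use two standard facts.
\begin{enumerate}
\renewcommand{\theenumi}{(F\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{F1} Two-term presilting complexes with the same $g$-vector are
isomorphic, whether or not they are basic. See \cite[Theorem~5.5]{air}, and
\cite[Theorem~6.5]{dij} for arbitrary fields.
\item\label{F2} A basic two-term presilting complex is silting if and only if
it has $n$ indecomposable summands \cite[Proposition~3.3]{air}. Over any field,
this follows from \cite[Proposition~2.16]{aihara} and \cite[Theorem~2.27]{ai}.
\end{enumerate}

\subsubsection{Preprojective algebras of type~$A$}
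Take the path with vertices $0,1,\dots,n+1$, and label the edge between $i$ and
$i+1$ by $i\in E$. Replace this edge by two arrows $\alpha_i\colon i\to i+1$
and $\beta_i\colon i+1\to i$. Paths are composed from left to right, and $e_v$
is the trivial path at~$v$. The finite-dimensional algebra $\pp$ is the
quotient of the path algebra by the relations
\[
e_0=e_{n+1}=0,\qquad
\alpha_v\beta_v=\beta_{v-1}\alpha_{v-1}\quad(1\leq v\leq n).
\]
Thus the two end vertices and the arrows touching them are zero in $\pp$. We
keep them in order to avoid boundary cases. We put $P_v=e_v\pp$, and
$N_v=Ne_v$ for a module $N$; both vanish for $v=0,n+1$.

Let $z=\sum_i\alpha_i\beta_i=\sum_i\beta_i\alpha_i$. If $\gamma\colon v\to v'$
is an arrow and $\gamma^*$ is its reverse, then $\gamma\gamma^*=e_vz=ze_v$ and
$z\gamma=\gamma\gamma^*\gamma=\gamma z$. In particular, $z$ is central.

\subsection{Convex polytopes}

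\subsubsection{Prisms of simplices}
Let $\Delta_n\subset\mathbb{R}^E$ be the convex hull of the standard basis
$\varepsilon_0,\dots,\varepsilon_n$, and let $\Delta_1=[0,1]$. We write points
of $\prism$ as $(p,t)$ and think of $t$ as the height. The vertices of the
prism are $a_i=(\varepsilon_i,1)$ and $b_i=(\varepsilon_i,0)$ for $i\in E$, and
its facets are given by $t=0$, by $t=1$, and by $p_i=0$ for $i\in E$. All
simplices and cells below have their vertices among the $a_i$ and~$b_i$. A
simplex is \emph{internal} if it is not contained in the boundary or,
equivalently, in a facet.

\subsubsection{Triangulations}
A \emph{cell} is an $(n+1)$-dimensional convex polytope in $\prism$. A
\emph{subdivision} is a set of cells which cover the prism, any two of which
meet in a common, possibly empty, face. It is a \emph{triangulation} if its
cells are simplices. The \emph{internal $n$-simplices of a subdivision} are
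those which occur as faces of its cells. A subdivision $\cS$ \emph{refines}
$\cS'$ if each cell of $\cS$ lies in a cell of~$\cS'$, and does so
\emph{properly} if also $\cS\neq\cS'$. Two distinct triangulations are related
by a \emph{bistellar flip} if they are the only proper refinements of some
subdivision.

\section{Results}\label{sect:res}

\subsection{Complexes from orientations}

Given $X\subseteq E$, let $Q_X$ be the orientation of the path with arrows
$\beta_i$ for $i\in X$ and $\alpha_i$ for $i\notin X$. So $X$ is the set of
edges which point to the left. Define
\[
C_X=\Bigl(\,\bigoplus_{(\gamma\colon v\to v')\in Q_X}P_{v'}
\xrightarrow{\ d_X\ }\pp\Bigr),
\]
where $d_X$ is left multiplication by $\gamma-e_{v'}$ on the summand indexed
by~$\gamma$. For $1\leq v\leq n$, the number of arrows of $Q_X$ ending at $v$
is $1-\chi_X(v-1)+\chi_X(v)$. Hence
\begin{equation}\label{eq:g}
g(C_X)_v=\chi_X(v-1)-\chi_X(v).
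\end{equation}
The module $M_X=H^0(C_X)$ has one generator $m_v$ at each vertex $v$, namely
the image of $e_v$, and one relation $m_v\gamma=m_{v'}$ for each arrow
$\gamma\colon v\to v'$ of~$Q_X$.

\begin{lemma}\label{lem:onto}
We have $(M_X)_v=m_vK[z]$ for all $v$. Consequently, each arrow
$\gamma\colon v\to v'$ of $Q_X$ acts by a surjection $(M_X)_v\to(M_X)_{v'}$.
\end{lemma}

\begin{proof}
For such an arrow, $m_v\gamma=m_{v'}$ and
$m_{v'}\gamma^*=m_v\gamma\gamma^*=m_vz$. Since $z$ is central,
$\bigoplus_v m_vK[z]$ is therefore a submodule. It contains the generators, so
it is $M_X$. Finally, $m_vK[z]\gamma=m_{v'}K[z]$.
\end{proof}

This is enough to obtain the criterion for extensions which was found in
\cite[Proposition~3.15]{iw}.

\begin{proposition}\label{prop:ext}
Let $X,Y\subseteq E$. Then $\Hom(C_X,C_Y[1])\neq0$ if and only if there are
$i\in Y\setminus X$ and $j\in X\setminus Y$ with $i<j$. In particular,
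$C_{X_1}\oplus\dots\oplus C_{X_r}$ is presilting if and only if
$X_1,\dots,X_r$ are pairwise nested.
\end{proposition}

\begin{proof}
By \eqref{eq:coker}, we have $\Hom(C_X,C_Y[1])=0$ if and only if
$\Hom(d_X,M_Y)$ is surjective. Explicitly, this says that the system
\[
u_{i+1}\beta_i-u_i=c_i\quad(i\in X),\qquad
u_i\alpha_i-u_{i+1}=c_i\quad(i\in E\setminus X)
\]
has a solution $u_v\in(M_Y)_v$, $0\leq v\leq n+1$, for all right-hand sides
$c_i$ in $(M_Y)_i$ and $(M_Y)_{i+1}$ respectively.

Suppose that there is no pair $i<j$ as in the statement. Choose a vertex $k$
such that the elements of $X\setminus Y$ are less than $k$ and those of
$Y\setminus X$ are at least~$k$. We put $u_k=0$ and work outwards. For
$i=k,\dots,n$ in turn, we solve equation $i$ for $u_{i+1}$. This is immediate
if $i\notin X$. If $i\in X$, then $i\in Y$, so $\beta_i$ acts surjectively by
Lemma~\ref{lem:onto}. Likewise, for $i=k-1,\dots,0$ in turn, we solve equation
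$i$ for $u_i$. This is immediate if $i\in X$. If $i\notin X$, then $i\notin Y$,
so $\alpha_i$ acts surjectively.

Now suppose that there is such a pair $i<j$. Let $N$ be the representation with
$K$ at the vertices $i+1,\dots,j$ and zero elsewhere, in which the arrows of
$Q_Y$ between these vertices act as $1$ and all other arrows act as~$0$. All
two-cycles act as zero, so $N$ is a $\pp$-module. Since $i\in Y$ and
$j\notin Y$, no arrow of $Q_Y$ enters the support of $N$ from outside. The
elements $1\in N_v$ therefore satisfy the relations of $M_Y$, and so $N$ is a
factor module of $M_Y$. By \eqref{eq:g},
\[
\dim\Hom(C_X^0,N)-\dim\Hom(C_X^{-1},N)
=\sum_{v=i+1}^{j}g(C_X)_v=\chi_X(i)-\chi_X(j)=-1.
\]
Thus $\Hom(d_X,N)$ is not surjective. Every map $C_X^{-1}\to N$ lifts to $M_Y$,
so $\Hom(d_X,M_Y)$ is not surjective either.

For the last assertion, note that $X$ and $Y$ fail to be nested exactly when
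$X\setminus Y$ and $Y\setminus X$ are both non-empty, that is, when the
criterion holds for $(X,Y)$ or for $(Y,X)$.
\end{proof}

\subsection{Bijection for simplices}

For $X\subseteq E$, let $f_X(p)=\sum_{i\in X}p_i$, and let
$\sigma_X\subset\prism$ be the graph of $f_X\colon\Delta_n\to[0,1]$. This is
the $n$-simplex with vertices $a_i$ for $i\in X$ and $b_i$ for $i\notin X$. An
$n$-simplex lying in none of the facets $p_i=0$ has one of $a_i,b_i$ as a
vertex for each $i$, and so is some $\sigma_X$. The two remaining facets are
$\sigma_\emptyset$ and $\sigma_E$. Hence the internal $n$-simplices are
precisely the $\sigma_X$ with $X$ non-trivial.

\begin{lemma}\label{lem:level}
For every $g\in\mathbb{Z}^n$ there is a unique sequence
$X_1\supseteq\dots\supseteq X_r$ of non-trivial subsets of $E$, with $r\geq0$,
such that $g=g(C_{X_1})+\dots+g(C_{X_r})$.
\end{lemma}

\begin{proof}
There is a unique function $\varphi\colon E\to\mathbb{Z}$ with minimum $0$ such
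that $g_v=\varphi(v-1)-\varphi(v)$ for all~$v$. For any decreasing sequence of
non-trivial subsets, $\sum_s\chi_{X_s}$ also has minimum~$0$. By \eqref{eq:g},
the required equation is therefore $\varphi=\sum_s\chi_{X_s}$. This holds if
and only if $r=\max\varphi$ and $X_s=\{i\mid\varphi(i)\geq s\}$ for all~$s$.
\end{proof}

\begin{proposition}\label{prop:indec}
The map $\sigma_X\mapsto C_X$ is a bijection from the internal $n$-simplices of
$\prism$ to the indecomposable two-term presilting complexes over~$\pp$.
\end{proposition}

\begin{proof}
The complexes $C_X$ with $X$ non-trivial are presilting by
Proposition~\ref{prop:ext}, and their $g$-vectors are non-zero and distinct by
\eqref{eq:g}.

Let $T$ be an indecomposable two-term presilting complex, and write
$g(T)=\sum_s g(C_{X_s})$ as in Lemma~\ref{lem:level}. The complex
$\bigoplus_sC_{X_s}$ is presilting by Proposition~\ref{prop:ext}, so it is
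isomorphic to $T$ by \ref{F1}. Hence there is just one summand, and
$T\cong C_{X_1}$.

It remains to see that $C_X$ is indecomposable for non-trivial~$X$. By the
previous paragraph, its decomposition into indecomposables has the form
$C_{Y_1}\oplus\dots\oplus C_{Y_r}$ with each $Y_s$ non-trivial. The $Y_s$ are
pairwise nested by Proposition~\ref{prop:ext}, so the uniqueness in
Lemma~\ref{lem:level} gives $r=1$.
\end{proof}

\begin{example}
Let $n=2$ and $X=\{1\}$, so that $Q_X$ is $0\to1\leftarrow2\to3$. Then $C_X$ is
$P_1\oplus P_1\to P_1\oplus P_2$, with differential given by $-e_1$ and
$\beta_1-e_1$. Cancelling a contractible summand leaves
$\beta_1\colon P_1\to P_2$. The full list is as follows.
\[
\begin{array}{c|cccccc}
X&\{0\}&\{0,1\}&\{1\}&\{1,2\}&\{2\}&\{0,2\}\\ \hline
C_X&0\to P_1&0\to P_2&P_1\to P_2&P_1\to0&P_2\to0&P_2\to P_1
\end{array}
\]
The six maximal chains are the pairs of cyclically adjacent columns.
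\end{example}

\begin{remark}
Comparing \eqref{eq:g} with \cite[Proposition~3.5]{iw} and applying \ref{F1},
one sees that Proposition~\ref{prop:indec} gives the same bijection as
\cite{iw}. The set $X$ records the positions of the letter $a$ in the word used
there.
\end{remark}

\subsection{Bijection for triangulations}

For $X\subseteq Y\subseteq E$, consider the region
\[
L(X,Y)=\{(p,t)\in\prism\mid f_X(p)\leq t\leq f_Y(p)\}
\]
between $\sigma_X$ and $\sigma_Y$. Given a chain
$\cX=\{X_1\subsetneq\dots\subsetneq X_r\}$, we put $X_0=\emptyset$ and
$X_{r+1}=E$, and define $\cS(\cX)=\{L(X_s,X_{s+1})\mid0\leq s\leq r\}$.

\begin{proposition}\label{prop:subdiv}
The map $\cX\mapsto\cS(\cX)$ is a bijection from chains to subdivisions of
$\prism$, and the internal $n$-simplices of $\cS(\cX)$ are the $\sigma_X$ with
$X\in\cX$. Moreover, $\cS(\cX)$ is a triangulation if and only if $|\cX|=n$,
and it refines $\cS(\cY)$ if and only if $\cX\supseteq\cY$.
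\end{proposition}

\begin{proof}
We first find the cells. Let $W$ be a set of vertices containing at least one
of $a_i,b_i$ for each $i$, as the vertex set of a cell must. Such sets
correspond to pairs $X\subseteq Y$, via $X=\{i\mid b_i\notin W\}$ and
$Y=\{i\mid a_i\in W\}$. The points of $\conv W$ over $p$ have the heights
$\sum_ip_it_i$ with $\chi_X(i)\leq t_i\leq\chi_Y(i)$, so $\conv W=L(X,Y)$.
Hence the cells are the $L(X,Y)$ with $X\subsetneq Y$. Such a cell has
$n+1+|Y\setminus X|$ vertices, so it is a simplex if and only if
$|Y\setminus X|=1$. Thus $\cS(\cX)$ consists of simplices if and only if
$|\cX|=n$.

The cells $L_s=L(X_s,X_{s+1})$ of $\cS(\cX)$ cover the prism, because
$0=f_{X_0}\leq\dots\leq f_{X_{r+1}}=1$. For $s<s'$, the inequality
$t\leq f_{X_{s'}}(p)$ holds on $L_s$, with equality exactly on
$L_s\cap L_{s'}$. So this intersection is a face of $L_s$, and symmetrically
of~$L_{s'}$. Hence $\cS(\cX)$ is a subdivision. A simplex $\sigma_Z$ lies in
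$L_s$ if and only if $X_s\subseteq Z\subseteq X_{s+1}$. It is a facet of $L_s$
if one of these inclusions is an equality, and meets the interior otherwise.
This identifies the internal $n$-simplices of $\cS(\cX)$ and proves
injectivity.

Now take any subdivision, and fix $p\in\Delta_n$ with all $p_i>0$. Each cell
$L(X,Y)$ meets the segment $\{p\}\times[0,1]$ in the interval
$[f_X(p),f_Y(p)]$. This has positive length, and its interior points are
interior to the cell. These intervals therefore tile $[0,1]$, and they order
the cells from bottom to top. Suppose that $L(X',Y')$ comes directly after
$L(X,Y)$. Their intersection is a proper face of each, and it contains a
relative interior point of both the facets $\sigma_Y$ and $\sigma_{X'}$. It
thus equals both, so $Y=X'$. The first cell has $X=\emptyset$ and the last has
$Y=E$. Hence the subdivision is of the form $\cS(\cX)$.

Finally, $\cS(\cX)$ clearly refines $\cS(\cY)$ if $\cX\supseteq\cY$.
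Conversely, suppose that it refines $\cS(\cY)$, let $Y\in\cY$, and take the
largest $s$ with $X_s\subseteq Y$. The cell $L_s$ lies weakly above or weakly
below $\sigma_Y$. It is not below, since $X_{s+1}\not\subseteq Y$. Hence
$Y\subseteq X_s$, and $Y=X_s\in\cX$.
\end{proof}

\begin{corollary}\label{cor:triang}
The map $\cS(\cX)\mapsto\bigoplus_{X\in\cX}C_X$ is a bijection from the
subdivisions of $\prism$ to the basic two-term presilting complexes over $\pp$.
It restricts to a bijection from triangulations to basic two-term silting
complexes.
\end{corollary}

\begin{proof}
Both sets are indexed by chains, the first by Proposition~\ref{prop:subdiv} and
the second by Propositions~\ref{prop:ext} and~\ref{prop:indec}. The chains with
$n$ members index the triangulations by Proposition~\ref{prop:subdiv}, and the
silting complexes by~\ref{F2}.
\end{proof}

\begin{corollary}\label{cor:flip}
Two triangulations of $\prism$ are related by a bistellar flip if and only if
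the corresponding silting complexes are related by a mutation.
\end{corollary}

\begin{proof}
A chain with fewer than $n-1$ members lies properly in a non-maximal chain, and
a chain with $n$ members lies properly in no chain. A chain with $n-1$ members
lies properly in exactly two chains, both maximal, since one step
$X_{s+1}\setminus X_s$ has two elements and the others have one. By
Proposition~\ref{prop:subdiv}, triangulations $\cS(\cX)$ and $\cS(\cY)$ are
therefore related by a bistellar flip if and only if $|\cX\cap\cY|=n-1$. This
says precisely that their complexes differ in one indecomposable summand.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Compatibility with permutations}

We finish by recovering \cite[Proposition~3.20]{iw} from the presentation
of~$M_X$. Write a permutation of $E$ as a word $w=w_0w_1\dots w_n$. The sets
$X_j(w)=\{w_0,\dots,w_{j-1}\}$, for $1\leq j\leq n$, form a maximal chain. Its
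triangulation $\mathcal{T}_w$ has the cells
$\conv\{a_{w_0},\dots,a_{w_j},b_{w_j},\dots,b_{w_n}\}$, and so is the one
attached to $w$ in \cite{gkz}.

For $1\leq v\leq n$, let $s_v=(v-1\ \,v)$ and $I_v=\pp(1-e_v)\pp$. We multiply
permutations so that $ws_v$ is obtained from $w$ by exchanging the letters
$v-1$ and~$v$. Mizuno \cite{mizuno} attaches to $w$ the ideal
$I_w=I_{v_1}\cdots I_{v_l}$, where $s_{v_1}\cdots s_{v_l}$ is a reduced
expression for~$w$.

\begin{proposition}
We have $e_jI_w\cong M_{X_j(w)}$ for $1\leq j\leq n$. Hence the silting complex
corresponding to $\mathcal{T}_w$ has zeroth cohomology~$I_w$.
\end{proposition}

\begin{proof}
We use induction on the length of $w$, and write $X=X_j(w)$. If $w$ is the
identity, then all arrows of $Q_X$ point away from $j$. The relations of $M_X$
then merely express the other generators in terms of $m_j$, so $M_X\cong P_j$.

Suppose that $ws_v$ is longer than $w$, so that $v-1$ precedes $v$ in $w$, and
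put $Y=X_j(ws_v)$. We must show that $M_XI_v\cong M_Y$. By
Lemma~\ref{lem:onto}, the submodule $M_XI_v$ is generated by the $m_k$ with
$k\neq v$. If $X$ contains both or neither of $v-1$ and $v$, then $Y=X$ and an
arrow of $Q_X$ ends at $v$, so $M_XI_v=M_X$.

Otherwise $v$ is a source of $Q_X$, and $Q_Y$ is obtained by making it a sink.
Denote the generators of $M_Y$ by $m'_k$. Sending $m'_v\mapsto m_vz$, and
$m'_k\mapsto m_k$ for $k\neq v$, respects the relations and gives a map
$\iota\colon M_Y\to M_X$ with image $M_XI_v$. To see that $\iota$ is injective,
adjoin to $M_Y$ a basis vector $\xi$ at the vertex $v$, with
$\xi\beta_{v-1}=m'_{v-1}$ and $\xi\alpha_v=m'_{v+1}$. The result $N$ is a
$\pp$-module, because $\xi\beta_{v-1}\alpha_{v-1}=m'_v=\xi\alpha_v\beta_v$.
Sending $m_v\mapsto\xi$, and $m_k\mapsto m'_k$ for $k\neq v$, gives a map
$M_X\to N$ whose composite with $\iota$ is the inclusion $M_Y\subset N$.
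\end{proof}

\begin{thebibliography}{AHIKM22}

\bibitem[AIR14]{air}
T.~Adachi, O.~Iyama, and I.~Reiten, \emph{$\tau$-tilting theory},
Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[Aih13]{aihara}
T.~Aihara, \emph{Tilting-connected symmetric algebras},
Algebr. Represent. Theory \textbf{16} (2013), 873--894.

\bibitem[AI12]{ai}
T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories},
J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem[AHIKM22]{ahikm}
T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, and Y.~Mizuno,
\emph{Fans and polytopes in tilting theory I: Foundations}, arXiv:2203.15213.

\bibitem[DRS10]{lrs}
J.~A. De~Loera, J.~Rambau, and F.~Santos,
\emph{Triangulations: Structures for algorithms and applications},
Springer, 2010.

\bibitem[DIJ19]{dij}
L.~Demonet, O.~Iyama, and G.~Jasso,
\emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors},
Int. Math. Res. Not. IMRN (2019), no.~3, 852--892.

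\bibitem[EJR18]{ejr}
F.~Eisele, G.~Janssens, and T.~Raedschelders,
\emph{A reduction theorem for $\tau$-rigid modules},
Math. Z. \textbf{290} (2018), 1377--1413.

\bibitem[FZ03]{fz}
S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras II: Finite type classification},
Invent. Math. \textbf{154} (2003), 63--121.

\bibitem[GKZ94]{gkz}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[IRRT18]{irrt}
O.~Iyama, N.~Reading, I.~Reiten, and H.~Thomas,
\emph{Lattice structure of Weyl groups via representation theory of
preprojective algebras}, Compos. Math. \textbf{154} (2018), 1269--1305.

\bibitem[IW22]{iw}
O.~Iyama and N.~J. Williams,
\emph{Triangulations of prisms and preprojective algebras of type~$A$},
arXiv:2208.12957.

\bibitem[IZ16]{iz}
O.~Iyama and X.~Zhang,
\emph{Classifying $\tau$-tilting modules over the Auslander algebra of
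$K[x]/(x^n)$}, arXiv:1602.05037.

\bibitem[JKS16]{jks}
B.~T. Jensen, A.~D. King, and X.~Su,
\emph{A categorification of Grassmannian cluster algebras},
Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 185--212.

\bibitem[KS10]{ks}
J.~Kamnitzer and C.~Sadanand,
\emph{Modules with 1-dimensional socle and components of Lusztig quiver
varieties in type~$A$}, arXiv:1009.0272.

\bibitem[Kas16]{kase}
R.~Kase, \emph{Weak orders on symmetric groups and posets of support
$\tau$-tilting modules}, arXiv:1605.05062.

\bibitem[Miz14]{mizuno}
Y.~Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras
of Dynkin type}, Math. Z. \textbf{277} (2014), 665--690.

\end{thebibliography}

\end{document}
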